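\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[A localization proof of the Naito--Sagaki formula]
{A localization proof of the Naito--Sagaki formula for 3-point K-theoretic Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum $K$-theory, Gromov-Witten invariants, quantum Bruhat graph, minuscule weight, localization}

\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
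\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\lng}{w_{\circ}}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\qw}[2]{\qwt(#1 \Rightarrow #2)}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\td}{td}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{irem}[ithm]{Remark}

\begin{document}

\begin{abstract}
For a minuscule weight $\lambda$, Naito and Sagaki wrote the torus-equivariant $K$-theoretic Gromov-Witten invariant $\langle \CO(-\lambda), \CO^{w}, \CO_{u} \rangle_{d}$ of $G/B$ as a sum, without signs, over paths in the quantum Bruhat graph. Their proof uses the Chevalley formula for semi-infinite flag manifolds, Kato's isomorphism, and a sign-reversing involution. We give a short proof that uses none of these. Each coefficient of the invariant is read off from one limit in the holomorphic Lefschetz formula, and a triangular factorization of the matrix of quantum weights matches the result with the paths. This explains the non-negativity geometrically, shows that every coefficient is $0$ or $1$, and gives the minuscule Chevalley formula in quantum $K$-theory as a corollary.
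\end{abstract}

\maketitle

\section{Introduction.}

Let $X = G/B$ be the flag manifold of a simply-connected simple complex algebraic group $G$. Fix a maximal torus $T \subset B$, with Weyl group $W$, weight lattice $\Lambda$, positive roots $\Delta^{+}$, and simple roots $\alpha_{j}$, $j \in I$. The effective degrees in $H_{2}(X;\BZ)$ form the cone $Q^{\vee,+} := \sum_{j \in I} \BZ_{\ge 0}\alpha_{j}^{\vee}$. For $d \in Q^{\vee,+}$, the 3-point $K$-theoretic Gromov-Witten (KGW) invariant of $\gamma_{1},\gamma_{2},\gamma_{3} \in K_{T}(X)$ is the equivariant Euler characteristic
\begin{equation*}
\langle \gamma_{1},\gamma_{2},\gamma_{3} \rangle_{d} :=
\chi^{T}_{\Mb_{0,3}(X,d)}\bigl(\ev_{1}^{*}\gamma_{1} \cdot \ev_{2}^{*}\gamma_{2} \cdot \ev_{3}^{*}\gamma_{3}\bigr) \in \BZ[\Lambda]
\end{equation*}
on the space of stable maps of genus $0$ and degree $d$. We write $\CO_{u}$ and $\CO^{w}$ for the classes of the structure sheaves of $X_{u} = \overline{BuB/B}$ and $X^{w} = \overline{B^{-}wB/B}$. We write $\CO(-\lambda)$ for the class of the line bundle $G \times^{B} \BC_{\lambda}$, whose fiber at the $T$-fixed point $zB$ has weight $z\lambda$.

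Throughout, $\lambda$ is a minuscule weight, not necessarily dominant; that is, $\lambda \neq 0$ and $\pair{\lambda}{\alpha^{\vee}} \in \{-1,0,1\}$ for all roots $\alpha$. Thus $\Delta^{+}$ is the union of the sets
\begin{equation*}
\Delta^{+}_{k}(\lambda) := \bigl\{ \alpha \in \Delta^{+} \mid \pair{\lambda}{\alpha^{\vee}} = k \bigr\}, \qquad k = -1,\,0,\,1.
\end{equation*}
We call a reflection order $\lhd$ on $\Delta^{+}$ \emph{$\lambda$-adapted} if $\Delta^{+}_{-1}(\lambda)$ is an initial segment and $\Delta^{+}_{1}(\lambda)$ is a final segment. Fix such an order. For $v,z \in W$, the quantum Bruhat graph $\QBG(W)$ has exactly one label-increasing and one label-decreasing path from $v$ to $z$, and they have the same quantum weight $\qw{v}{z} \in Q^{\vee,+}$ (see Section~\ref{subsec:QBG}). Let $R^{\lambda}_{w,u,d}$ be the set of $z \in W$ such that:
\begin{enumerate}
\item[(R1)] every label of the label-increasing path from $w$ to $z$ lies in $\Delta^{+}_{-1}(\lambda)$;
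\item[(R2)] no label of the label-decreasing path from $z$ to $u$ lies in $\Delta^{+}_{1}(\lambda)$;
\item[(R3)] $d - \qw{w}{z} - \qw{z}{u}$ is a non-negative integer combination of those $\alpha_{j}^{\vee}$ for which $\alpha_{j} \notin \Delta^{+}_{1}(\lambda)$.
\end{enumerate}

Building on the quantum $K$-theoretic divisor axiom of Lenart, Naito, Sagaki, and Xu \cite{LNSX}, Naito and Sagaki obtained the following formula. Our purpose is to give a simpler proof of it.

\begin{ithm}[{\cite[Theorem~3.7]{NS}}] \label{ithm:NS}
For every minuscule weight $\lambda$, every $\lambda$-adapted reflection order, and all $u,w \in W$ and $d \in Q^{\vee,+}$, we have
\begin{equation} \label{eq:NS}
\langle \CO(-\lambda), \CO^{w}, \CO_{u} \rangle_{d} = \sum_{z \in R^{\lambda}_{w,u,d}} \be^{z\lambda}.
\end{equation}
\end{ithm}

\begin{irem}
In \cite{NS} the sum is $\sum \be^{\ed(\bm)\lambda}$ over a set $\mathbf{R}_{w,u,d}$ of paths, and $\lhd$ is a $\lambda$-adapted order compatible with a chosen numbering of $\Delta^{+}_{\pm 1}(\lambda)$. That set consists of the label-increasing paths $\bm$ from $w$, with labels in $\Delta^{+}_{-1}(\lambda)$, such that $z = \ed(\bm)$ satisfies (R3) and the label-decreasing path from $z$ to $u$ does not begin with a label in $\Delta^{+}_{1}(\lambda)$. The last condition is (R2), because $\Delta^{+}_{1}(\lambda)$ is a final segment. Hence $\bm \mapsto \ed(\bm)$ is a bijection $\mathbf{R}_{w,u,d} \to R^{\lambda}_{w,u,d}$, and Theorem~\ref{ithm:NS} is their theorem in full.
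\end{irem}

The proof in \cite{NS} starts from the general Chevalley formula for semi-infinite flag manifolds \cite{LNS}, applied to a special alcove path. Kato's isomorphism \cite{Kat} then yields a formula for the quantum product $\CO(-\lambda) \star \CO^{w}$. This gives an alternating sum for the invariant, which is reduced to \eqref{eq:NS} by two rounds of cancellation. Brahma, Huang, Ikeda, Kouno, and Yamaguchi \cite[\S 3]{BHIKY} point out another route to one intermediate step, which also rests on \cite{LNS}.

We compute the Euler characteristic directly instead. Set
\begin{equation} \label{eq:S}
S_{w,u,d} := \bigl\{ z \in W \mid \qw{w}{z} + \qw{z}{u} \le d \bigr\},
\end{equation}
where $\xi \le \zeta$ means $\zeta - \xi \in Q^{\vee,+}$. The height $\hgt(\nu)$ of a weight $\nu$ is the sum of its coordinates in the basis of simple roots.

\begin{ithm} \label{ithm:geom}
Let $\lambda$ be minuscule, and set $S := S_{w,u,d}$. If $S$ is empty, then $\langle \CO(-\lambda), \CO^{w}, \CO_{u} \rangle_{d} = 0$. Otherwise, for each $\mu \in W\lambda$, the set $\{ z^{-1}\mu \mid z \in S \}$ has a unique element $\mu_{S}$ of smallest height, and
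\begin{equation} \label{eq:geom}
\langle \CO(-\lambda), \CO^{w}, \CO_{u} \rangle_{d} = \sum_{\mu \in W\lambda,\ \mu_{S} = \lambda} \be^{\mu}.
\end{equation}
\end{ithm}

In particular, all coefficients are $0$ or $1$. The reason is that every weight that can occur is a vertex of the convex hull of $W\lambda$, and only one fixed component contributes to a vertex. This provides the geometric explanation of non-negativity asked for in \cite[Remark~3.8]{NS}. To deduce Theorem~\ref{ithm:NS}, we observe that (R1)--(R3) hold at a suitable minimum of $z \mapsto \hgt(z^{-1}\mu)$ on $S$, and we exclude other solutions by a triangular matrix factorization.

Apart from textbook material, we use only the shellability of $\QBG(W)$ and the facts on Gromov-Witten varieties that underlie the formula for 2-point invariants. Shellability and the 2-point formula are needed in \cite{NS} as well. Semi-infinite flag manifolds, alcove paths, and the ring structure of quantum $K$-theory play no part in the proof. The Chevalley formula, an input in \cite{NS}, becomes a consequence (Corollary~\ref{cor:chev}).

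Several of our tools come from earlier work. Taking limits in the Lefschetz formula is a classical device; see \cite{AH}, and see \cite{Web,FRW} for its relation to Bia{\l}ynicki-Birula cells and Newton polytopes. The existence of $\mu_{S}$ is an instance of the maximality property of Gelfand and Serganova \cite{GS}. Lemma~\ref{lem:fixed} uses the degeneration to $T$-stable curves of Fulton and Woodward \cite{FW}. For the smallest possible $d$, the set $S_{w,u,d}$ is a tilted Bruhat interval \cite{BFP}, and the corresponding geometry in type $A$ is due to Gao, Gao, and Gao \cite{GGG}. The matrices $\sE_{\alpha}$ below are the quantum Bruhat operators of Brenti, Fomin, and Postnikov \cite{BFP}, and the way we invert $1 + \sE_{\alpha}$ already appears in \cite{LNS}.

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:main} proves Theorem~\ref{ithm:geom} and then Theorem~\ref{ithm:NS}. Appendix~\ref{sec:example} contains examples.

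\section{Preliminaries.}
\label{sec:prelim}

\subsection{Weights and reflection orders.}
\label{subsec:weights}

Let $Q$ be the root lattice, $\rho$ the half-sum of the positive roots, and $\lng$ the longest element of $W$. Fix a $W$-invariant inner product $(\cdot\,,\cdot)$ on the real span of $\Lambda$. We need two standard facts.
\begin{enumerate}
\item[(W1)] A minuscule weight $\lambda$ satisfies $|\lambda| \le |\mu|$ for all $\mu \in \lambda + Q$ (see \cite[Ch.~VIII, \S 7.3]{Bou}).
\item[(W2)] If $\eta \in \Lambda$ is dominant and $v \le v'$ in the Bruhat order, then $v\eta - v'\eta \in \sum_{j \in I} \BZ_{\ge 0}\alpha_{j}$.
\end{enumerate}

A reflection order is a total order on $\Delta^{+}$ in which a root $a\alpha + b\beta$, with $\alpha \neq \beta$ in $\Delta^{+}$ and $a,b > 0$, always lies between $\alpha$ and $\beta$. Every reflection order comes from a reduced expression $\lng = s_{j_{1}} s_{j_{2}} \cdots$, in the sense that its $c$-th smallest root is $s_{j_{1}} \cdots s_{j_{c-1}}\alpha_{j_{c}}$ (see \cite[\S 2]{Dy}).

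Every minuscule weight $\nu$ has a $\nu$-adapted order: list the positive roots by increasing value of $(\nu',\alpha)/(\rho,\alpha)$, where $\nu'$ is generic and close to $\nu$. The reverse of a $\nu$-adapted order is $(-\nu)$-adapted. We write $\Delta^{+}_{\le 0}(\nu) := \Delta^{+} \setminus \Delta^{+}_{1}(\nu)$ and $\Delta^{+}_{\ge 0}(\nu) := \Delta^{+} \setminus \Delta^{+}_{-1}(\nu)$.

\subsection{The quantum Bruhat graph.}
\label{subsec:QBG}

\begin{dfn}
The directed graph $\QBG(W)$ has vertex set $W$. For $y \in W$ and $\alpha \in \Delta^{+}$, it has an edge $y \to ys_{\alpha}$ with label $\alpha$ if $\ell(ys_{\alpha}) - \ell(y)$ equals $1$ or $1 - 2\pair{\rho}{\alpha^{\vee}}$. The quantum weight of this edge is $0$ in the first case and $\alpha^{\vee}$ in the second. The quantum weight $\qwt$ of a path is the sum of the quantum weights of its edges.
\end{dfn}

Paths are directed and may repeat vertices. The terms label-increasing and label-decreasing are meant strictly.

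\begin{thm}[{\cite[Theorem~6.4]{BFP}, \cite[Lemma~1]{Pos}}] \label{thm:QBG}
Let $v,z \in W$.
\begin{enumerate}
\item For each reflection order, there is exactly one label-increasing path and exactly one label-decreasing path from $v$ to $z$. Both are shortest paths.
\item All shortest paths from $v$ to $z$ have the same quantum weight $\qw{v}{z}$, and every path from $v$ to $z$ has quantum weight $\ge \qw{v}{z}$.
\end{enumerate}
\end{thm}

Part (2) gives the triangle inequality $\qw{v}{z} \le \qw{v}{y} + \qw{y}{z}$. It also shows that
\begin{equation} \label{eq:visit}
S_{w,u,d} = \bigl\{ \text{vertices of the paths from $w$ to $u$ of quantum weight $\le d$} \bigr\}.
\end{equation}
In particular, $S_{w,u,d} \ne \emptyset$ if and only if $d \ge \qw{w}{u}$.

If $y \to ys_{\alpha}$ and $ys_{\alpha} \to y$ are both edges, then comparing lengths gives $\pair{\rho}{\alpha^{\vee}} = 1$, so $\alpha$ is simple. Conversely, for all $y \in W$ and $j \in I$,
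\begin{equation} \label{eq:loop}
y \to ys_{j} \to y \quad \text{is a path of quantum weight $\alpha_{j}^{\vee}$}.
\end{equation}

\subsection{Gromov-Witten varieties.}

For $u,w \in W$ and $d \in Q^{\vee,+}$, set
\begin{equation*}
Y_{w,u,d} := \ev_{2}^{-1}(X^{w}) \cap \ev_{3}^{-1}(X_{u}) \subset \Mb_{0,3}(X,d).
\end{equation*}

\begin{thm} \label{thm:GW}
The following hold for $Y = Y_{w,u,d}$.
\begin{enumerate}
\item $\langle \gamma, \CO^{w}, \CO_{u} \rangle_{d} = \chi^{T}_{Y}(\ev_{1}^{*}\gamma)$ for all $\gamma \in K_{T}(X)$.
\item $Y$ is either empty or an irreducible unirational projective variety with rational singularities.
\item $Y$ is non-empty if and only if $d \ge \qw{w}{u}$.
\end{enumerate}
\end{thm}

Part (1) is Kleiman transversality in $K$-theory: the varieties $X^{w}$ and $X_{u}$ are in general position, so the higher Tor sheaves vanish (see \cite[\S 4.1]{BM}). Part (2) is \cite[Corollaries~3.1 and 3.3]{BCMP}. Part (3) combines \cite[Theorem~9.1]{FW} with \cite[Corollary~3]{Pos}.

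\section{Computation of the 3-point KGW invariants.}
\label{sec:main}

\subsection{Euler characteristics of minuscule line bundles.}

\begin{prop} \label{prop:loc}
Let $Z$ be a smooth irreducible projective $T$-variety with $\chi^{T}_{Z}(\CO_{Z}) = 1$, on which the center of $G$ acts trivially. Let $\phi : Z \to X$ be a $T$-equivariant morphism, and set $S := \{ z \in W \mid zB \in \phi(Z) \}$. Then, for each $\mu \in W\lambda$, the set $\{ z^{-1}\mu \mid z \in S \}$ has a unique element $\mu_{S}$ of smallest height, and
\begin{equation*}
\chi^{T}_{Z}\bigl(\phi^{*}\CO(-\lambda)\bigr) = \sum_{\mu \in W\lambda,\ \mu_{S} = \lambda} \be^{\mu}.
\end{equation*}
\end{prop}

\begin{proof}
Write the left-hand side as $\sum_{\eta} m_{\eta}\be^{\eta}$. The center of $G$ acts on the line bundle through $\lambda$, so $m_{\eta} = 0$ unless $\eta \in \lambda + Q$. Fix $\mu \in \lambda + Q$. By (W1), every $\nu \in W\lambda$ other than $\mu$ satisfies
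\begin{equation*}
2(\mu - \nu,\mu) = |\mu - \nu|^{2} + |\mu|^{2} - |\nu|^{2} > 0.
\end{equation*}
Hence a cocharacter $\sigma$ of $T$ whose direction is generic and close to that of $(\cdot\,,\mu)$ has the following properties:
\begin{enumerate}
\item[(a)] $\pair{\nu - \mu}{\sigma} < 0$ for all $\nu \in W\lambda \setminus \{\mu\}$;
\item[(b)] $\pair{\eta - \mu}{\sigma} \ne 0$ for all $\eta \ne \mu$ with $m_{\eta} \ne 0$;
\item[(c)] for some $p \in W$, the cocharacter $p^{-1}\sigma$ is regular dominant and $p^{-1}\mu$ is dominant.
\end{enumerate}

Let $\BC^{*}$ act through $\sigma$. Since $\sigma$ is regular, $\phi$ maps each connected component $F$ of $Z^{\BC^{*}}$ to a point $z_{F}B$ with $z_{F} \in S$. The holomorphic Lefschetz formula \cite[\S 4]{AS} gives
\begin{equation} \label{eq:lef}
\sum_{\eta} m_{\eta}\, t^{\pair{\eta - \mu}{\sigma}} = \sum_{F} t^{\pair{z_{F}\lambda - \mu}{\sigma}} J_{F}(t),
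\qquad
J_{F}(t) := \int_{F} \frac{\td(F)}{\prod_{k} (1 - t^{-n_{k}} e^{-x_{k}})},
\end{equation}
where the $x_{k}$ are the Chern roots of the normal bundle of $F$ and the $n_{k} \neq 0$ are the corresponding weights. If some $n_{k}$ is negative, then $J_{F}(t) \to 0$ as $t \to \infty$. By the Bia{\l}ynicki-Birula decomposition \cite{BB}, exactly one component $F_{0}$ has no negative normal weight, and a dense open subset of $Z$ flows to $F_{0}$ as $t \to 0$. The Lefschetz formula for $\CO_{Z}$ reads $\sum_{F} J_{F}(t) = 1$, so $J_{F_{0}}(t) \to 1$ as $t \to \infty$.

Set $z_{0} := z_{F_{0}}$, and let $t \to \infty$ in \eqref{eq:lef}. By (a), the right-hand side tends to $1$ if $z_{0}\lambda = \mu$, and to $0$ otherwise. The left-hand side is a Laurent polynomial, so this finite limit is its constant term, which is $m_{\mu}$ by (b). Thus $m_{\mu} = 1$ if $z_{0}^{-1}\mu = \lambda$, and $m_{\mu} = 0$ otherwise. In particular, $m_{\mu} = 0$ for $\mu \notin W\lambda$.

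It remains to identify $z_{0}^{-1}\mu$. By (c), the points of $X$ that flow to $z_{0}B$ as $t \to 0$ form the cell $pBp^{-1}z_{0}B/B$. Hence $\phi(Z)$ lies in its closure $pX_{p^{-1}z_{0}}$. For $z \in S$, this gives $p^{-1}z \le p^{-1}z_{0}$, or equivalently $z^{-1}p \le z_{0}^{-1}p$. By (W2) for the dominant weight $p^{-1}\mu$, the difference $z^{-1}\mu - z_{0}^{-1}\mu$ is a non-negative combination of simple roots. So $z_{0}^{-1}\mu$ is the unique element of smallest height.
\end{proof}

\subsection{Fixed points on the curves joining $X^{w}$ to $X_{u}$.}

\begin{lem} \label{lem:fixed}
For $z \in W$, we have $zB \in \ev_{1}(Y_{w,u,d})$ if and only if $z \in S_{w,u,d}$.
\end{lem}

\begin{proof}
Let $z \in S_{w,u,d}$, and set $d' := \qw{w}{z}$. The points joined to $X^{w}$ by a stable map of degree $d'$ form a closed $B^{-}$-stable set, that is, a union of varieties $X^{y}$. By Theorem~\ref{thm:GW}\,(3), one of these $X^{y}$ meets $X_{z}$. Then $y \le z$, so $zB \in X^{y}$. In the same way, since $d - d' \ge \qw{z}{u}$, a stable map of degree $d - d'$ joins $zB$ to $X_{u}$. Attach both maps to a contracted component over $zB$ that carries the first marked point, and stabilize. The result is a point of $Y_{w,u,d}$ over $zB$.

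Conversely, assume that the fiber of $\ev_{1} : Y_{w,u,d} \to X$ over $zB$ is non-empty. By Borel's fixed point theorem, it contains a $T$-fixed stable map. This map sends the marked points to $zB$, $w'B$, $u'B$ for some $w' \ge w$ and $u' \le u$. Its image is a point or a connected union of $T$-stable curves of total degree $\le d$. Each of these curves joins two fixed points $y < ys_{\alpha}$ and has degree $\alpha^{\vee}$, where $\alpha \in \Delta^{+}$. Theorem~\ref{thm:GW}\,(3) gives
\begin{equation*}
\qw{w}{w'} = \qw{u'}{u} = \qw{y}{ys_{\alpha}} = 0, \qquad \qw{ys_{\alpha}}{y} \le \alpha^{\vee}.
\end{equation*}
Choose a spanning tree of the graph formed by these curves. In this tree, take the direct route from $w'$ to $z$, followed by the direct route from $z$ to $u'$. Each curve is traversed at most once in each direction. Hence the triangle inequality gives $\qw{w}{z} + \qw{z}{u} \le d$.
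\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:geom}]
Set $Y := Y_{w,u,d}$. If $S$ is empty, then so is $Y$, and the invariant vanishes. Otherwise, let $\pi : Z \to Y$ be a $T$-equivariant projective resolution of singularities, and set $\phi := \ev_{1} \circ \pi$. Since $Y$ has rational singularities, the invariant equals $\chi^{T}_{Z}(\phi^{*}\CO(-\lambda))$. Since $Z$ is unirational, $\CO_{Z}$ has no higher cohomology \cite[Corollary~4.18]{Deb}, so $\chi^{T}_{Z}(\CO_{Z}) = 1$. The center of $G$ acts trivially on $X$, hence on $Y$ and on $Z$. Now Proposition~\ref{prop:loc} and Lemma~\ref{lem:fixed} give the theorem.
\end{proof}

\subsection{A triangular factorization.}

\begin{lem} \label{lem:height}
Let $\nu$ be a minuscule weight, and $\lhd$ a $\nu$-adapted order. For $\beta_{1},\dots,\beta_{r} \in \Delta^{+}$, set $\nu' := s_{\beta_{r}} \cdots s_{\beta_{1}}\nu$, and let $n$ be the number of $k$ with $\beta_{k} \notin \Delta^{+}_{0}(\nu)$.
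\begin{enumerate}
\item If $\beta_{1} \rhd \cdots \rhd \beta_{r}$ all lie in $\Delta^{+}_{\le 0}(\nu)$, then $\hgt(\nu') \ge \hgt(\nu) + n$.
\item If $\beta_{1} \lhd \cdots \lhd \beta_{r}$ all lie in $\Delta^{+}_{\ge 0}(\nu)$, then $\hgt(\nu') \le \hgt(\nu) - n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is part (1) for $-\nu$ and the reverse order. In (1), the reflections with $\beta_{k} \in \Delta^{+}_{0}(\nu)$ act first and fix $\nu$, so we may assume that $n = r$.

Let $\lng = s_{j_{1}} s_{j_{2}} \cdots$ be the reduced expression that gives $\lhd$. Set $a := \#\Delta^{+}_{-1}(\nu)$ and $x := s_{j_{1}} \cdots s_{j_{a}}$. For $c \le a$, we have $\pair{s_{j_{c-1}} \cdots s_{j_{1}}\nu}{\alpha_{j_{c}}^{\vee}} = -1$, and hence $\hgt(x^{-1}\nu) = \hgt(\nu) + a$. Left multiplication by the reflection in the $c$-th root deletes the $c$-th letter from any word that begins with $s_{j_{1}} \cdots s_{j_{c}}$. Since the $\beta_{k}$ decrease, $x' := s_{\beta_{r}} \cdots s_{\beta_{1}}x$ is therefore a product of $a - r$ simple reflections. A simple reflection lowers the height of a minuscule weight by at most $1$. So $\nu' = x'x^{-1}\nu$ has height at least $\hgt(\nu) + a - (a - r)$.
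\end{proof}

We work with $W \times W$ matrices over $\BZ[\![\sQ_{j} \mid j \in I]\!]$, and write $\sQ^{d} := \prod_{j} \sQ_{j}^{d_{j}}$ for $d = \sum_{j} d_{j}\alpha_{j}^{\vee}$. For $\alpha \in \Delta^{+}$, let $\sE_{\alpha}$ be the matrix whose $(y,ys_{\alpha})$-entry is $\sQ^{\xi}$ whenever $y \to ys_{\alpha}$ is an edge of quantum weight $\xi$, and whose other entries vanish. By \eqref{eq:loop} and the remark preceding it, $\sE_{\alpha_{j}}^{2} = \sQ_{j}$, while $\sE_{\alpha}^{2} = 0$ if $\alpha$ is not simple.

Given a reflection order and a subset $\Theta \subset \Delta^{+}$, let $\Inc^{\pm}(\Theta)$ (resp., $\Dec^{\pm}(\Theta)$) be the product of the matrices $1 \pm \sE_{\alpha}$, $\alpha \in \Theta$, with $\alpha$ increasing (resp., decreasing) from left to right. Its $(v,z)$-entry is the sum of $(\pm 1)^{\ell(\bm)}\sQ^{\qwt(\bm)}$ over the label-increasing (resp., label-decreasing) paths $\bm$ from $v$ to $z$ with labels in $\Theta$; here $\ell(\bm)$ is the number of edges. Multiplying from the middle outward, we get
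\begin{equation} \label{eq:tele}
\Inc^{-}(\Theta)\,\Dec^{+}(\Theta) = \Dec^{-}(\Theta)\,\Inc^{+}(\Theta) = c(\Theta) := \prod_{j \in I,\ \alpha_{j} \in \Theta} (1 - \sQ_{j}).
\end{equation}
By Theorem~\ref{thm:QBG}, for every reflection order, both $\Inc^{+}(\Delta^{+})$ and $\Dec^{+}(\Delta^{+})$ are equal to
\begin{equation*}
\sM := \bigl( \sQ^{\qw{v}{z}} \bigr)_{v,z \in W}.
\end{equation*}
This matrix is invertible by \eqref{eq:tele}.

For each $\nu \in W\lambda$, fix a $\nu$-adapted order, taking the given one for $\nu = \lambda$. Use it to define the sets $R^{\nu}_{w,u,d}$ and the matrices
\begin{equation*}
\sL_{\nu} := \Inc^{+}(\Delta^{+}_{-1}(\nu)), \qquad
\sU_{\nu} := c(\Delta^{+}_{1}(\nu))\,\Dec^{+}(\Delta^{+}_{\le 0}(\nu)).
\end{equation*}
For all $w,z,u \in W$, we then have
\begin{equation} \label{eq:gen}
\frac{(\sL_{\nu})_{w,z}\,(\sU_{\nu})_{z,u}}{c(\Delta^{+})} = \sum_{d \,:\, z \in R^{\nu}_{w,u,d}} \sQ^{d}.
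\end{equation}
Indeed, the left-hand side vanishes unless (R1) and (R2) hold for $\nu$. If they hold, it equals $\sQ^{\qw{w}{z} + \qw{z}{u}} \prod_{\alpha_{j} \notin \Delta^{+}_{1}(\nu)} (1 - \sQ_{j})^{-1}$, which is the sum of $\sQ^{d}$ over the degrees satisfying (R3).

Since the order is $\nu$-adapted, $\sM = \sL_{\nu}\,\Inc^{+}(\Delta^{+}_{\ge 0}(\nu)) = \Dec^{+}(\Delta^{+}_{1}(\nu))\,\Dec^{+}(\Delta^{+}_{\le 0}(\nu))$. Hence \eqref{eq:tele} gives
\begin{equation} \label{eq:quot}
\sU_{\nu}\sM^{-1} = \Inc^{-}(\Delta^{+}_{1}(\nu)), \qquad
\sM^{-1}\sL_{\nu} = c(\Delta^{+}_{\ge 0}(\nu))^{-1}\,\Dec^{-}(\Delta^{+}_{\ge 0}(\nu)).
\end{equation}

\begin{prop} \label{prop:unique}
Let $\mu \in W\lambda$ and $d \ge \qw{w}{u}$. Then exactly one $z \in W$ satisfies $z \in R^{z^{-1}\mu}_{w,u,d}$.
\end{prop}

\begin{proof}
Let $\sL$ be the matrix whose column $z$ is column $z$ of $\sL_{z^{-1}\mu}$, and let $\sU$ be the matrix whose row $z$ is row $z$ of $\sU_{z^{-1}\mu}$. By \eqref{eq:gen}, the number of elements $z$ in question is the coefficient of $\sQ^{d}$ in $(\sL\sU)_{w,u}/c(\Delta^{+})$. The coefficient of $\sQ^{d}$ in $\sM_{w,u}/c(\Delta^{+})$ is $1$. So it suffices to prove that $\sM = \sL\sU$.

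Set $h(y) := \hgt(y^{-1}\mu)$ for $y \in W$. Fix $z \in W$, and set $\nu := z^{-1}\mu$. By the definitions and \eqref{eq:quot}, the entry in position $y$ of each row or column listed below is, up to a scalar, a sum over paths between $z$ and $y$. These paths start at $z$ for a row, and end at $z$ for a column. In either case, read their labels $\beta_{1},\dots,\beta_{r}$ beginning at $z$, so that $y^{-1}\mu = s_{\beta_{r}} \cdots s_{\beta_{1}}\nu$. Lemma~\ref{lem:height} gives the last column of the table.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
 & \text{labels, read from $z$} & \text{if $r > 0$} \\ \hline
\text{column $z$ of $\sL$} & \text{decreasing, in $\Delta^{+}_{-1}(\nu)$} & h(y) > h(z) \\
\text{row $z$ of $\sU\sM^{-1}$} & \text{increasing, in $\Delta^{+}_{1}(\nu)$} & h(y) < h(z) \\
\text{row $z$ of $\sU$} & \text{decreasing, in $\Delta^{+}_{\le 0}(\nu)$} & h(y) \ge h(z) \\
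\text{column $z$ of $\sM^{-1}\sL$} & \text{increasing, in $\Delta^{+}_{\ge 0}(\nu)$} & h(y) \le h(z)
\end{array}
\end{equation*}
Group the elements of $W$ into blocks by increasing value of $h$. By the first two lines, $\sL$ and $\sU\sM^{-1}$ are block lower triangular, with identity matrices as diagonal blocks. By the last two lines, $\sU$ and $\sM^{-1}\sL$ are block upper triangular. The matrix
\begin{equation*}
(\sU\sM^{-1})\,\sL = \sU\,(\sM^{-1}\sL)
\end{equation*}
has both shapes, so it is the identity. Hence $\sL\,(\sU\sM^{-1}) = 1$, that is, $\sM = \sL\sU$.
\end{proof}

\subsection{Proof of the main result.}

\begin{proof}[Proof of Theorem~\ref{ithm:NS}]
Set $S := S_{w,u,d}$. By (R3), $R^{\lambda}_{w,u,d} \subset S$, so both sides of \eqref{eq:NS} vanish if $S$ is empty. Assume that $S \ne \emptyset$. Fix $\mu \in W\lambda$, and set $h(y) := \hgt(y^{-1}\mu)$ as above. Among the elements of $S$ that minimize $h$, choose $z$ so that the distance from $w$ to $z$ in $\QBG(W)$ is smallest. Set $\nu := z^{-1}\mu = \mu_{S}$. We claim that $z \in R^{\nu}_{w,u,d}$.

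For $\alpha \in \Delta^{+}$, we have $h(zs_{\alpha}) = h(z) - \pair{\nu}{\alpha^{\vee}}\hgt(\alpha)$. Therefore,
\begin{equation} \label{eq:min}
zs_{\alpha} \in S \quad \Longrightarrow \quad \alpha \notin \Delta^{+}_{1}(\nu).
\end{equation}
Consider the label-increasing path from $w$ to $z$, followed by the label-decreasing path from $z$ to $u$. By \eqref{eq:visit}, all vertices of these two paths lie in $S$.

If the first path is non-trivial with last label $\alpha$, then $zs_{\alpha} \in S$ is closer to $w$ than $z$ is. Hence $h(zs_{\alpha}) > h(z)$, so $\alpha \in \Delta^{+}_{-1}(\nu)$. The other labels are smaller than $\alpha$, and (R1) follows.

If the second path is non-trivial, then its first label is not in $\Delta^{+}_{1}(\nu)$ by \eqref{eq:min}. The other labels are smaller, and (R2) follows.

Finally, if $d - \qw{w}{z} - \qw{z}{u} \ge \alpha_{j}^{\vee}$, then we can insert the loop $z \to zs_{j} \to z$ of \eqref{eq:loop} between the two paths. Hence $zs_{j} \in S$, so $\alpha_{j} \notin \Delta^{+}_{1}(\nu)$ by \eqref{eq:min}. This gives (R3), and proves the claim.

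Thus $z$ is the unique element of Proposition~\ref{prop:unique}. The coefficient of $\be^{\mu}$ on the right-hand side of \eqref{eq:NS} counts the elements $y \in R^{\lambda}_{w,u,d}$ with $y^{-1}\mu = \lambda$, and any such $y$ must equal $z$. So this coefficient is $1$ if $\mu_{S} = \lambda$, and $0$ otherwise. By Theorem~\ref{ithm:geom}, the left-hand side has the same coefficient. Neither side involves a weight outside $W\lambda$, so the proof is complete.
\end{proof}

The other two main results of \cite{NS} now follow. Recall that the product $\star$ of the quantum $K$-theory ring $QK_{T}(X)$ is determined by
\begin{equation*}
(\!( \gamma_{1} \star \gamma_{2},\,\gamma_{3} )\!) = \sum_{d} \sQ^{d} \langle \gamma_{1},\gamma_{2},\gamma_{3} \rangle_{d},
\qquad \text{where} \qquad
(\!( \gamma,\,\gamma' )\!) := \sum_{d} \sQ^{d} \langle \gamma,\gamma' \rangle_{d},
\end{equation*}
and $\langle \gamma,\gamma' \rangle_{d} = \langle 1,\gamma,\gamma' \rangle_{d}$. Let $\mathbf{M}_{w}$ be the set of label-increasing paths from $w$ with no label in $\Delta^{+}_{0}(\lambda)$. For $\bm \in \mathbf{M}_{w}$, let $\bm_{\beta}$ be its initial part with labels in $\Delta^{+}_{-1}(\lambda)$, and $\bm_{\gamma}$ the remaining part.

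\begin{cor}[{\cite[Corollary~3.6 and Theorem~3.9]{NS}}] \label{cor:chev}
For $w \in W$, we have
\begin{equation} \label{eq:chev}
\CO(-\lambda) \star \CO^{w} = \sum_{\bm \in \mathbf{M}_{w}} (-1)^{\ell(\bm_{\gamma})} \be^{\ed(\bm_{\beta})\lambda}\, \sQ^{\qwt(\bm)} \CO^{\ed(\bm)}.
\end{equation}
Moreover, if $d_{j} = 0$ whenever $\pair{\lambda}{\alpha_{j}^{\vee}} \ne 0$, then
\begin{equation} \label{eq:div}
\langle \CO(-\lambda), \CO^{w}, \CO_{u} \rangle_{d} = \langle \CO(-\lambda) \cdot \CO^{w}, \CO_{u} \rangle_{d} \quad \text{for all $u \in W$}.
\end{equation}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:GW}, the matrix with entries $(\!( \CO^{v},\CO_{u} )\!)$ is $\sM/c(\Delta^{+})$. By Theorem~\ref{ithm:NS} and \eqref{eq:gen}, the matrix with entries $(\!( \CO(-\lambda) \star \CO^{w},\CO_{u} )\!)$ is $\sL_{\lambda}\sD\sU_{\lambda}/c(\Delta^{+})$, where $\sD$ is diagonal with entries $\be^{z\lambda}$. By \eqref{eq:quot}, the coefficient of $\CO^{v}$ in $\CO(-\lambda) \star \CO^{w}$ is therefore the $(w,v)$-entry of
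\begin{equation*}
\sL_{\lambda}\sD\sU_{\lambda}\sM^{-1} = \Inc^{+}(\Delta^{+}_{-1}(\lambda))\;\sD\;\Inc^{-}(\Delta^{+}_{1}(\lambda)).
\end{equation*}
This is \eqref{eq:chev}.

Now set $\sQ_{j} = 0$ for all $j$ with $\pair{\lambda}{\alpha_{j}^{\vee}} \ne 0$. This kills $\sQ^{\alpha^{\vee}}$ for every positive root $\alpha \notin \Delta^{+}_{0}(\lambda)$. Hence \eqref{eq:chev} specializes to its constant term, the ordinary product $\CO(-\lambda) \cdot \CO^{w}$. The monomial $\sQ^{d}$ survives, and its coefficient in $(\!( \CO(-\lambda) \star \CO^{w},\CO_{u} )\!)$ gives \eqref{eq:div}.
\end{proof}

\appendix

\section{Examples.}
\label{sec:example}

In type $A_{n}$, the weights $\epsilon_{1},\dots,\epsilon_{n+1}$ of the vector representation have decreasing heights. We take $\lambda = \epsilon_{2}$.

First let $n = 3$, $w = s_{2}$, and $d = \alpha_{1}^{\vee}$. For $u = s_{2}$, we have $S = \{ s_{2},\,s_{2}s_{1} \}$. As $\mu$ runs through $\epsilon_{1},\dots,\epsilon_{4}$, the weight $\mu_{S}$ runs through $\epsilon_{2},\epsilon_{3},\epsilon_{2},\epsilon_{4}$. By Theorem~\ref{ithm:geom}, the invariant is $\be^{\epsilon_{1}} + \be^{\epsilon_{3}}$. For $u = s_{3}s_{2}$, we have $S = \{ s_{2},\,s_{2}s_{1},\,s_{3}s_{2},\,s_{3}s_{2}s_{1} \}$, and $\mu_{S}$ runs through $\epsilon_{2},\epsilon_{3},\epsilon_{4},\epsilon_{4}$. So the invariant is $\be^{\epsilon_{1}}$. Both values agree with \cite[Appendix~A]{NS}.

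Next let $n = 2$, $w = u = \lng$, and $d = \alpha_{1}^{\vee} + \alpha_{2}^{\vee}$. The edge $\lng \to e$ has quantum weight $d$, so $S = W$. Hence $\mu_{S} = \epsilon_{3}$ for all $\mu$, and the left-hand side of \eqref{eq:div} is $0$. The right-hand side is $\be^{\epsilon_{2}}$, because $X^{\lng}$ is the point $\lng B$. Here $\pair{\lambda}{d} = 0$. So the hypothesis of \eqref{eq:div} cannot be replaced by the weaker condition $\pair{\lambda}{d} = 0$, which \cite[Theorem~3.9]{NS} mentions in parentheses as equivalent to it. This does not affect Theorem~\ref{ithm:NS}.

\end{document}
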